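\documentclass[oneside,a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathbb S}
\newcommand{\F}{\mathsf F}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\orb}{\mathsf O}
\newcommand{\m}{\mathsf m}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\e}{\mathrm e}
\newcommand{\bigo}{\mathrm O}
\newcommand{\dee}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\real}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A trichotomy in orbit-growth]{A trichotomy in orbit-growth for
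algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Noetherian $\Z^d$-action by automorphisms of a compact abelian
group, with finitely many points of each period and exponential orbit
growth, we show that the dynamical Mertens sum is asymptotic to a
multiple of $\log N$, or is asymptotic to a multiple of one of
$N,\dots,N^{d-1}$, or grows faster than every power of $N$. An
algebraic criterion separates the cases. The third never occurs for an
action defined by a polynomial, so all such actions, expansive or not,
have exact asymptotics.
\end{abstract}

\maketitle

Suppose that $\Z^d$ acts on a set $X$. Write $\LL$ for the collection
of subgroups of finite index in $\Z^d$, write $[L]$ for the index of
$L\in\LL$, and let $\F(L)$ be the number of points fixed by every
element of $L$. In order to count orbits we need $\F(L)<\infty$ for all
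$L\in\LL$, and this is assumed throughout. Put
\[
g=\limsup_{[L]\to\infty}\frac{1}{[L]}\log\F(L).
\]
If $\orb(n)$ is the number of orbits with exactly $n$ points, then the
dynamical versions of the prime number theorem and of Mertens' theorem
concern
\[
\pi(N)=\sum_{n\le N}\orb(n)\qquad\text{and}\qquad
\M(N)=\sum_{n\le N}\orb(n)\e^{-gn}.
\]

The acting group enters through the number $a_n(\Z^r)$ of subgroups of
index $n$ in $\Z^r$. This has Dirichlet series
$\zeta(z)\zeta(z-1)\cdots\zeta(z-r+1)$ (see~\cite{Lind}), and the Euler
product gives
\begin{equation}\label{an}
n^{r-1}\le a_n(\Z^r)\ll n^{r-1}\log\log 3n .
\end{equation}
Hence any finitely generated abelian group of rank $r$ has
$\bigo(n^{r-1+\eps})$ subgroups of index $n$. Here and below $\eps>0$
is arbitrarily small, and implied constants may depend on $\eps$ and on
the action.

\begin{example}
For $d=1$ the model results are those of Parry and Pollicott~\cite{PP}
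and Sharp~\cite{Sharp} on hyperbolic systems. For an ergodic toral
automorphism, Waddington~\cite{Wad} showed that $N\e^{-gN}\pi(N)$ is
asymptotically almost periodic, and
\[
\M(N)=\kappa\log N+C_1+\bigo(1/N)
\]
with $\kappa\in\mathbb N$ by work of Noorani~\cite{Noo} and of Jaidee,
Stevens and Ward~\cite{JSW}. Automorphisms of arbitrary compact groups
have a far wider range of behaviour~\cite{BJSW}, so some finiteness
condition is needed for a classification.
\end{example}

\begin{example}
For a full $\Z^d$-shift with $d\ge2$, Miles and Ward~\cite{MW1,MW2}
found that $\M(N)\sim Z_dN^{d-1}$, where
\[
Z_d=\frac{\zeta(2)\zeta(3)\cdots\zeta(d)}{d-1}.
\]
\end{example}

\begin{example}\label{exMW}
The closest earlier result is the main theorem of~\cite{MW2}. It treats
an expansive $\Z^2$-action defined by one polynomial, assumes that $g$
is larger than the topological entropy $h$, and bounds $\M(N)$ above
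and below by multiples of $\log N$. The case $g=h$ is studied there
through examples, and the problem is raised of finding asymptotics for
all expansive $\Z^d$-actions by group automorphisms.
\end{example}

Here we replace the bounds in Example~\ref{exMW} by asymptotic formulae,
and remove the hypotheses that $d=2$, that $g>h$ and that the action is
expansive. This is deduced from a theorem on all Noetherian actions on
compact abelian groups with $g>0$, which determines exactly when
$\M(N)$ has at most polynomial growth, and finds the asymptotics of
$\M(N)$ and $\pi(N)$ whenever it does. For the remaining actions we
prove only a lower bound; Example~\ref{exwild} shows what stands in the
way of more.

\section{Actions defined by modules}

From now on $X$ is a compact abelian group and the action is by
continuous automorphisms. The dual group $M$ of $X$ is a module over
$R=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, and we assume that the action is
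\emph{Noetherian}, meaning that $M$ is finitely generated. Every
expansive action satisfies our assumptions; see~\cite{Sch} for this and
other background. For a subgroup $\Lambda\le\Z^d$ put
\[
M_\Lambda=M\Big/\sum_{v\in\Lambda}(u^v-1)M,
\]
so that $\F(L)=|M_L|$. Let $\girth(L)$ be the least length of a
non-zero vector in $L$. By Schmidt~\cite[Th.~21.1]{Sch} (see
also~\cite[Th.~1]{Le}),
\begin{equation}\label{schmidt}
\limsup_{\girth(L)\to\infty}\frac1{[L]}\log\F(L)=h,
\end{equation}
and by Lind, Schmidt and Ward~\cite{LSW} we have $h=0$ if the Krull
dimension of $M$ is less than $d$.

Following an idea of Lind~\cite{Lind}, we compactify $\LL$. The
subgroups of $\Z^d$ form a closed subset of $\{0,1\}^{\Z^d}$, in which
the members of $\LL$ are isolated. Call $\Lambda$ \emph{critical} if it
is the limit of a sequence $L_j\in\LL$ with $[L_j]\to\infty$ and
$\frac1{[L_j]}\log\F(L_j)\to g$. The critical subgroups form a
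non-empty compact set. The \emph{corank} of $\Lambda$ is the rank of
$\Z^d/\Lambda$. Let $k\in\{1,\dots,d\}$ be the largest corank of a
critical subgroup, and call the critical subgroups of corank $k$
\emph{dominant}. By~\eqref{schmidt}, $k=d$ if and only if $g=h$.

A \emph{defect} of $\Lambda$ is a maximal ideal $\mm\subset R$ for
which $(M_\Lambda)_\mm$ is non-zero and has depth less than the corank
of $\Lambda$. The action is \emph{tame} if each critical subgroup has
only finitely many defects.

\begin{theorem}\label{main}
Suppose that $g>0$. Then $g$ is finite, there are finitely many
dominant subgroups, and exactly one of the following holds.
\begin{enumerate}
\item $k=1$. The action is tame, and there are a constant $C_2$ and a
positive integer $\kappa$ with
\begin{align*}
\M(N)&=\kappa\log N+C_2+\bigo(1/N),\\
\pi(N)&=N^{-1}\e^{gN}\bigl(\Theta(N)+\bigo(1/N)\bigr),
\end{align*}
where $\Theta$ is almost periodic and bounded away from zero.
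\item $k\ge2$ and the action is tame. There is a rational $\kappa\ge1$
with
\begin{align*}
\M(N)&=\kappa Z_kN^{k-1}+\bigo(N^{k-2+\eps}),\\
\pi(N)&=N^{k-2}\e^{gN}\bigl(\Theta(N)+\bigo(N^{-1+\eps})\bigr),
\end{align*}
where $1\ll\Theta(N)\ll\log\log N$ for large $N$.
\item The action is not tame. There is some $\delta>0$ with
\[
\M(N)\ge\exp\bigl((\log N)^{1+\delta}\bigr)
\]
for all large $N$.
\end{enumerate}
For $d=2$, the first case occurs if and only if $g>h$.
\end{theorem}

The function $\Theta$ is given in~\eqref{theta} below. For actions
defined by polynomials the invariants can be read off from Mahler
measures. Let $\Sc\subset\C$ be the unit circle, and let $\perp$ denote
annihilators. For a function $P$ on a compact abelian group $K$, write
$\m_P(K)=\int_K\log|P|$, the integral being taken against Haar
probability measure. The module $R/(f)$ has $\F(L)<\infty$ for all $L$
precisely when $f$ vanishes at no torsion point of $\Sc^d$.

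\begin{corollary}\label{poly}
Let $M=R/(f)$, where $f$ is not a unit and vanishes at no torsion point
of $\Sc^d$. Then $g>0$ and the action is tame, so case {\rm(1)} or
{\rm(2)} holds. The number $g$ is the maximum of $\m_f(K)$ over
infinite closed subgroups $K\le\Sc^d$, and $k$ is the largest dimension
of a subgroup attaining it. If $k\ge2$, or if the action is expansive,
then $\kappa$ is the number of subgroups of dimension $k$ attaining it.

If $d\ge2$ and $g=h$, then the action is expansive and
$\M(N)\sim Z_dN^{d-1}$.
\end{corollary}

Without expansiveness, lower bounds for an individual $\F(L)$ depend on
how close torsion points come to the zeros of $f$, which is a hard
Diophantine question (see~\cite{LSV,Dim}). We avoid it by showing that
there are no zeros where they would matter.

\begin{theorem}\label{rigid}
Let $r\ge2$, and let $P\in\C[z_1^{\pm1},\dots,z_r^{\pm1}]$ vanish at no
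torsion point of $\Sc^r$. If $\m_P(v^\perp)\le\m_P(\Sc^r)$ for every
non-zero $v\in\Z^r$, then $P$ has no zeros on $\Sc^r$.
\end{theorem}

This is proved in Section~\ref{seczeros}, independently of the rest of
the paper.

\begin{proof}[Proof of Theorem~\ref{main}]
We first study periods close to a fixed subgroup $\Lambda$ of corank
$r\ge1$. Write
\[
G=\Z^d/\Lambda=\Z^r\times\Gamma,\qquad c=|\Gamma|<\infty,\qquad
A=\Z[G],\qquad V=M_\Lambda .
\]
Let $\mathcal U(\Lambda)$ be the set of subgroups $\Lambda'\ge\Lambda$
with $\Lambda'/\Lambda$ torsion-free. It is open, since its members are
the subgroups that contain generators of $\Lambda$ and omit
representatives of $\Gamma\setminus\{0\}$. We identify
$\LL(\Lambda)=\LL\cap\mathcal U(\Lambda)$ with the set of torsion-free
subgroups of finite index in $G$, and measure lengths in $G$ by
projecting to $\Z^r$. This projection is a $c^r$-to-one map from
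$\LL(\Lambda)$ onto the subgroups of finite index in $\Z^r$, and it
divides the index by $c$.

Let $L\in\LL(\Lambda)$ have basis $v_1,\dots,v_r$. The homology
$H_i(L,V)$ is the Koszul homology of $V$ for the sequence
$u^{v_1}-1,\dots,u^{v_r}-1$. These groups are finite, because they are
finitely generated over $A$ and supported where $H_0(L,V)=M_L$ is. Thus
\[
\F(L)=\D(L)\E(L),\quad\text{where}\quad
\D(L)=\prod_{i\ge0}|H_i(L,V)|^{(-1)^i}
\]
and $\E(L)=\prod_{i\ge1}|H_i(L,V)|^{(-1)^{i-1}}$. Such Euler
characteristics were used for algebraic actions by
Deninger~\cite{Den}, and a related factorization for zero-dimensional
$\Z^2$-actions appears in~\cite{MW3}. The same definitions apply to any
finitely generated $A$-module with support inside that of $V$. In short
exact sequences $\D$ is multiplicative and $\F$ is submultiplicative,
so $\E$ is submultiplicative.

We use the following theorem of Serre (see~\cite[Sec.~4.7]{BH}). Let
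$W\ne0$ be a finitely generated module over a Noetherian local ring,
and take $r$ elements of the maximal ideal whose Koszul homology on $W$
has finite lengths $\ell_0,\dots,\ell_r$. Then $\sum(-1)^i\ell_i=0$ if
$\dim W<r$. Moreover $\sum_{i\ge1}(-1)^{i-1}\ell_i\ge0$, with equality
if and only if $W$ has depth $r$. It follows that $\E(L)$ is a positive
integer, to which only defects contribute, and that
\begin{equation}\label{Elower}
\E(L)\ge\prod_{\mm}|R/\mm|,
\end{equation}
where $\mm$ runs over the defects of $\Lambda$ for which $L$ acts
trivially on $R/\mm$.

\begin{lemma}\label{lemP}
There is some $P\in\mathbb R[G]$, vanishing at no torsion point of
$\widehat G=\Sc^r\times\widehat\Gamma$, such that
$\D(L)=\prod_{\omega\in L^\perp}|P(\omega)|$ for all
$L\in\LL(\Lambda)$.
\end{lemma}

\begin{proof}
It is enough to treat a factor $A/\mathfrak p$ in a prime filtration of
$V$. The minimal primes of $\Z[\Gamma]$ are the kernels of the
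characters of $\Gamma$. So $A/\mathfrak p=B/\qq$, where
$B=\mathcal O[\Z^r]$ and $\mathcal O=\chi(\Z[\Gamma])$ is the ring of
integers of a cyclotomic field $\mathbb K$, for some
$\chi\in\widehat\Gamma$. The prime $\qq$ is non-zero since
$H_0(\Z^r,B)=\mathcal O$ is infinite. If $\qq$ has height at least $2$,
then $\dim B/\qq<r$, so $\D=1$ by Serre's theorem and we take $P=1$.

Suppose that $\qq$ has height $1$. The ring $B$ is regular and has the
same finite class group as $\mathcal O$, so $\qq^s=(Q)$ for some
$s\ge1$ and $Q\in B$. A prime filtration of $B/(Q)$ has $s$ factors
$B/\qq$, and its other factors have dimension less than $r$. Hence
$\D_{B/\qq}^s=\D_{B/(Q)}$. An endomorphism of a finitely generated
abelian group with finite cokernel has
$|\mathrm{coker}|/|\ker|=|\det|$. So the homology sequence of
$0\to B\xrightarrow{Q}B\to B/(Q)\to0$ gives
\[
\D_{B/(Q)}(L)=\prod_{i\ge0}
\bigl|\det\bigl(Q\mid H_i(L,B\otimes\C)\bigr)\bigr|^{(-1)^i}.
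\]
Now $B\otimes\C$ is the direct summand of $\C[G]$ belonging to the
components $\Sc^r\times\{\sigma\chi\}$ of $\widehat G$, where $\sigma$
runs over the embeddings of $\mathbb K$ in $\C$. It is therefore
projective over $\C[L]$, and only $i=0$ contributes. The result is the
product of $|Q^\sigma(z)|$ over the points $(z,\sigma\chi)\in L^\perp$.

In the factorial ring $\mathbb K[\Z^r]$ we may write
$Q=\alpha u^vQ_0^s$ with $\alpha\in\mathbb K^\times$. Define $P$ to be
$|\sigma\alpha|^{1/s}Q_0^\sigma$ on $\Sc^r\times\{\sigma\chi\}$, and to
be $1$ on the other components. This gives the product formula, and
$P(\overline\omega)=\overline{P(\omega)}$, so $P$ has real
coefficients. Finally, each torsion point lies in some
$(n\Z^r)^\perp$, and $\D(n\Z^r)\neq0$.
\end{proof}

\begin{lemma}\label{lemlimsup}
We have $\limsup_{L\to\Lambda}\frac1{[L]}\log\F(L)=\m_P(\widehat G)$.
If $r\ge2$, then $\m_P(v^\perp)\le g$ for every $v\in G$ of infinite
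order.
\end{lemma}

\begin{proof}
Let $H\le G$ be torsion-free of rank less than $r$. Subgroups of $G$
close to $H$ are torsion-free, and we claim that
\begin{equation}\label{limD}
\limsup_{L\to H}\frac1{[L]}\log\D(L)
=\limsup_{L\to H}\m_P(L^\perp)=\m_P(H^\perp).
\end{equation}
Convergence of subgroups is equivalent to weak convergence of the Haar
measures on their annihilators. As $\log|P|$ is upper semicontinuous,
the upper limit is at most $\m_P(H^\perp)$.

For the other inequality, identify $H^\perp$ with $\Sc^s\times\Phi$,
with $\Phi$ finite. By using only subgroups of the form
$\Omega\times\Phi$, and replacing $P$ by
$\prod_{\phi\in\Phi}P(\cdot,\phi)$, we may suppose that $\Phi$ is
trivial. The circles $\Omega_n=\{(z,z^n,\dots,z^{n^{s-1}})\}$ converge
to $\Sc^s$, and a theorem of Lawton~\cite{Law} states that
$\m_P(\Omega_n)\to\m_P(\Sc^s)$ for any non-zero Laurent polynomial. So
it is enough to deal with $s=1$. In that case
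\[
\prod_{z^l=1}|P(z)|\sim\e^{l\m_P(\Sc)}\prod_{\rho}|1-\rho^l|
\]
as $l\to\infty$, where $\rho$ runs over the zeros of $P$ on $\Sc$. The
last product is non-zero at $l=1$, and returns close to that value for
infinitely many $l$. This proves~\eqref{limD}.

Since $\F\ge\D$, the choice $H=\Z v$ gives the second statement. The
choice $H=0$ gives the first, once we know that
$\log\E(L)=\mathrm o([L])$ as $L\to\Lambda$. By submultiplicativity it
is enough to check this for the modules $B/\qq$ above. If $\qq$ has
height $1$, then $B/\qq$ has depth $r$ at each of its maximal ideals,
and $\E=1$. Otherwise $\E(L)=\F(L)\le\F(cL)$. Here $cL$ lies in $\Z^r$,
with index $c^{r-1}[L]$ and girth tending to infinity. The
$\Z[\Z^r]$-module $B/\qq$ has dimension less than $r$, so it defines a
$\Z^r$-action of zero entropy, and~\eqref{schmidt} finishes the proof.
\end{proof}

Suppose from now on that $\Lambda$ is critical. Then
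$g=\m_P(\widehat G)$, and in particular $g$ is finite.

\begin{lemma}\label{lemD}
If $r\ge2$, then there are constants $C_3,C_4>0$ with
\[
0\le1-\e^{-g[L]}\D(L)\le C_3[L]\e^{-C_4\girth(L)}
\qquad\text{for all }L\in\LL(\Lambda).
\]
\end{lemma}

\begin{proof}
Let $P^*(z)=\prod_{\chi\in\widehat\Gamma}P(z,\chi)$. For non-zero
$v\in\Z^r$, Lemma~\ref{lemlimsup} gives
\[
\m_{P^*}(v^\perp)=c\,\m_P((v,0)^\perp)\le cg=\m_{P^*}(\Sc^r).
\]
By Theorem~\ref{rigid}, $P$ has no zeros on $\widehat G$. So $\log|P|$
is real-analytic, and its Fourier coefficients $\psi(v)$, $v\in G$,
decay exponentially. We have
\[
\frac1{[L]}\log\D(L)-g=\sum_{v\in L\setminus\{0\}}\psi(v)
=\sum_{\Z v}\bigl(\m_P(v^\perp)-g\bigr),
\]
where the last sum is over the maximal cyclic subgroups of $L$. The
middle expression is $\bigo(\e^{-C_4\girth(L)})$, and the last is at
most $0$ by Lemma~\ref{lemlimsup}.
\end{proof}

We turn to $\E$. By the Auslander--Buchsbaum formula, the defects of
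$\Lambda$ are the maximal ideals in the support of the finitely
generated module
\begin{equation}\label{ext}
\bigoplus_{i<r}\Ext_R^{d+1-i}(V,R).
\end{equation}
The boundedness in the next lemma is a classical property of
generalized Cohen--Macaulay modules~\cite{CST}.

\begin{lemma}\label{lemE}
If $\Lambda$ has finitely many defects, then there is a positive
multiple $q$ of $c$ such that $\E(L)$ depends only on $L+qG$. In
particular, $\E$ is bounded on $\LL(\Lambda)$.
\end{lemma}

\begin{proof}
We treat the contribution of one defect $\mm$. The module~\eqref{ext}
is finite, so by local duality the local cohomology $H^i_\mm(V)$ is
finite for $i<r$. It is the cohomology of the complex $J$ of
$\mm$-power torsion elements in an injective resolution of $V_\mm$ over
$A_\mm$. Every element of $J$ generates a finite module.

Define a subcomplex $Y\subset J$ of finite modules by descending
induction. Put $Y^i=0$ for $i\ge r$. For $i<r$, let $Y^i$ be generated
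by cocycles representing the elements of $H^i(J)$, together with one
preimage of each coboundary of $J$ lying in $Y^{i+1}$. Then
$H^i(Y)\to H^i(J)$ is bijective for $i<r$, and $J/Y$ has no cohomology
in degrees below $r$.

Let $K$ be the Koszul cochain complex of $u^{v_1}-1,\dots,u^{v_r}-1$, a
complex of free modules in degrees $0,\dots,r$. Then $K\otimes(J/Y)$
also has no cohomology in degrees below $r$. Since the cohomology of
$K\otimes V_\mm$ has finite length, it agrees with that of
$K\otimes J$. Thus
\[
H_{r-i}(L,V)_\mm\cong H^i(K\otimes J)\cong H^i(K\otimes Y)
\qquad\text{for }i<r.
\]
Choose $q$ so that $qG$ acts trivially on $Y$, and let $\overline A$ be
the local ring $A_\mm/\mathrm{Ann}(Y)$. The ideal of $\overline A$
generated by the $u^{v_j}-1$ depends only on $L+qG$. Two $r$-tuples
generating the same ideal of a local ring differ by an invertible
matrix, and so have isomorphic Koszul complexes. Hence $K\otimes Y$
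depends, up to isomorphism, only on $L+qG$.
\end{proof}

\begin{lemma}\label{lemsum}
Suppose that $r\ge2$ and that $\Lambda$ has finitely many defects. Let
$b_\Lambda(n)$ be the sum of $\E(L)$ over $L\in\LL(\Lambda)$ with
$[L]=n$. Then $\F(L)\ll\e^{g[L]}$ on $\LL(\Lambda)$,
\begin{equation}\label{sumF}
\e^{-gn}\sum_{L\in\LL(\Lambda),\,[L]=n}\F(L)
=b_\Lambda(n)+\bigo(n^{r-2+\eps}),
\end{equation}
and there is a rational $\kappa_\Lambda\ge1$, equal to $1$ if $\E=1$,
with
\begin{equation}\label{sumb}
\sum_{n\le N}\frac{b_\Lambda(n)}{n}
=\kappa_\Lambda Z_rN^{r-1}+\bigo(N^{r-2+\eps}).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lemD} and~\ref{lemE}. If
$[L]=n$ and $\girth(L)\ge(2/C_4)\log n$, they give
$\e^{-gn}\F(L)=\E(L)+\bigo(1/n)$. The projection to $\Z^r$ of any other
$L$ of index $n$ contains one of $\bigo((\log n)^r)$ non-zero vectors,
each of which is $a$ times a primitive vector with $a\ll\log n$. By
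Hermite normal form, the number of subgroups of index $m=n/c$
containing such a vector is
\[
\sum_{j\mid\gcd(a,m)}j^{r-1}a_{m/j}(\Z^{r-1})\ll n^{r-2+\eps}.
\]
This proves~\eqref{sumF}.

Take $q$ from Lemma~\ref{lemE}, and write $n=n_1n_2$, where $n_1$
divides a power of $q$ and $n_2$ is coprime to $q$. A subgroup $L$ of
index $n$ in $G$ is uniquely an intersection $L_1\cap L_2$ with
$[L_i]=n_i$. Here $L_2\supset\Gamma$ and $L+qG=L_1+qG$, so
$b_\Lambda(n)=b_\Lambda(n_1)a_{n_2}(\Z^r)$. Put
$\varrho=\prod_{p\mid q}\prod_{i=1}^r(1-p^{-i})$. With all variables of
summation coprime to $q$, we have
\begin{align*}
\sum_{n\le x}\frac{a_n(\Z^r)}n
&=\sum_{m\le x}\frac{a_m(\Z^{r-1})}{m}\sum_{j\le x/m}j^{r-2}\\
&=\frac{\varphi(q)}{q}\,\frac{x^{r-1}}{r-1}
\sum_{m\ge1}\frac{a_m(\Z^{r-1})}{m^r}+\bigo(x^{r-2+\eps})\\
&=\varrho Z_rx^{r-1}+\bigo(x^{r-2+\eps})
\end{align*}
for all $x>0$. Take $x=N/n_1$, multiply by $b_\Lambda(n_1)/n_1$ and sum
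over $n_1$. The errors can be summed because
$b_\Lambda(n_1)\ll n_1^{r-1+\eps/2}$ and $\sum n_1^{-\eps/2}<\infty$.
This gives~\eqref{sumb} with
\[
\kappa_\Lambda=\sum_{L_1}\varrho\,[L_1]^{-r}\E(L_1),
\]
summed over the $L_1\in\LL(\Lambda)$ whose index divides a power of
$q$.

To evaluate this sum, choose $r$ independent Haar random elements of
$\prod_{p\mid q}G\otimes\Z_p$. Almost surely they topologically
generate an open torsion-free subgroup, which is the closure of a
unique $L_1$. A given $L_1$ arises with probability
$\varrho[L_1]^{-r}$. The positive integer $\E(L_1)$ is determined by
the images of the chosen elements in $G/qG$. So $\kappa_\Lambda$ is the
average of finitely many positive integers.
\end{proof}

Now suppose that $r=1$; here the calculation follows that
of~\cite{JSW}. The defects are associated primes of $V$, so there are
finitely many. Each $L\in\LL(\Lambda)$ is $\Z v$ for a unique
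$v=(l,\gamma)$ with $l\ge1$ and $\gamma\in\Gamma$, and $[L]=cl$. The
finite module $H_1(L,V)=\ker(u^v-1)$ lies in the largest finite
submodule $V_0$ of $V$. So $\E(L)$ is the value at $v$ of the
permutation character $\Pi$ of $G$ acting on $V_0$. Factoring each
$P(\cdot,\chi)$ into linear factors, and using
\[
\prod_{z^l\chi(\gamma)=1}|z-\rho|=|1-\rho^l\chi(\gamma)|,
\]
we find that for some $\theta<1$,
\begin{equation}\label{rankone}
\e^{-g[L]}\F(L)=T(v)+\bigo(\theta^l),\quad\text{where}\quad
T(v)=\Pi(v)\prod_{\omega}(1-\omega(v)).
\end{equation}
Here $\omega$ runs over the zeros of $P$ in $\widehat G$, with
multiplicity. They have infinite order, so they fall into conjugate
pairs and no absolute values are needed. Thus $T$ is non-negative and
not identically zero, and $T=\sum_\xi t_\xi\xi$ is a finite integer
combination of characters of $G$. Its mean value $\kappa_\Lambda=t_1$
is therefore a positive integer. For $l\in\Z$ put
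\[
b_\Lambda(cl)=\sum_{\gamma\in\Gamma}T(l,\gamma)
=c\sum_{\xi|_\Gamma=1}t_\xi\,\xi(1,0)^l,
\]
and put $b_\Lambda(n)=0$ if $c\nmid n$. This is a non-negative almost
periodic function on $\Z$ with mean $\kappa_\Lambda$.
Then~\eqref{sumF} holds with an exponentially small error, and partial
summation gives
\begin{equation}\label{sumbone}
\sum_{n\le N}\frac{b_\Lambda(n)}n=\kappa_\Lambda\log N+C_5+\bigo(1/N).
\end{equation}

We can now assemble these local results. A point fixed by $L$ whose
stabilizer is not $L$ is fixed by a subgroup of index at most $[L]/2$.
Since $0<g<\infty$ and subgroup growth is polynomial, it follows that
\begin{equation}\label{orbits}
n\orb(n)=\sum_{[L]=n}\F(L)+\bigo(\e^{3gn/4}).
\end{equation}
By compactness, there are distinct critical subgroups
$\Lambda_1,\dots,\Lambda_s$ such that the open sets
$\mathcal U(\Lambda_i)$ cover all the critical subgroups. By
compactness again, there is some $g'<g$ with $\F(L)\ll\e^{g'[L]}$ for
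$L$ outside these sets. Any member of $\mathcal U(\Lambda_i)$ other
than $\Lambda_i$ has smaller corank. So every dominant subgroup is one
of the $\Lambda_i$, and there are finitely many.

Suppose that the action is tame, as it is when $k=1$. Then
$\F(L)\ll\e^{g[L]}$ for all $L\in\LL$, by Lemma~\ref{lemsum}
and~\eqref{rankone}. If $\LL(\Lambda_i)$ meets $\LL(\Lambda_j)$ for
some $i\ne j$, then $\Lambda_i+\Lambda_j$ lies in both
$\mathcal U(\Lambda_i)$ and $\mathcal U(\Lambda_j)$, and so has corank
less than $k$. Thus a period that lies in two of the $\LL(\Lambda_i)$,
or in one with $\Lambda_i$ not dominant, contains one of finitely many
subgroups of corank less than $k$. There are $\bigo(n^{k-2+\eps})$ such
periods of index $n$, and finitely many in all if $k=1$.
By~\eqref{sumF} and~\eqref{orbits},
\begin{equation}\label{On}
\orb(n)=n^{k-2}\e^{gn}\bigl(w(n)+\bigo(n^{-1+\eps})\bigr),\qquad
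w(n)=\sum_{\Lambda}\frac{b_\Lambda(n)}{n^{k-1}},
\end{equation}
where $\Lambda$ runs over the dominant subgroups. If $k=1$, then the
error $\bigo(n^{-1+\eps})$ is in fact exponentially small. The formulae
for $\M(N)$ follow from~\eqref{sumb} and~\eqref{sumbone}, with
$\kappa=\sum_\Lambda\kappa_\Lambda$. Summing~\eqref{On} over $n=N-j$
gives the formulae for $\pi(N)$, with
\begin{equation}\label{theta}
\Theta(N)=\sum_{j\ge0}\e^{-gj}w(N-j),
\end{equation}
where for $k\ge2$ we set $w(n)=0$ when $n\le0$. If $k=1$, then $w$ is
non-negative and almost periodic with positive mean, so it exceeds a
positive constant on a set with bounded gaps. If $k\ge2$,
then~\eqref{an} shows that $w(n)\ll\log\log3n$, and that $w(n)\ge1$ for
the positive multiples $n$ of a fixed integer. This gives the stated
bounds for $\Theta$, and proves (1) and (2).

Finally, suppose that a critical subgroup $\Lambda$ has infinitely many
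defects, so that its corank $r$ is at least $2$. The support
of~\eqref{ext} then has positive dimension. So there is a
one-dimensional domain $S=R/\mathfrak p$ all of whose maximal ideals
are defects. Let $L_n=n\Z^r\le G$, which has index $cn^r$. By
Lemma~\ref{lemD}, $\e^{-g[L_n]}\D(L_n)$ tends to $1$, and so is bounded
away from zero. Hence~\eqref{orbits} and~\eqref{Elower} give $C_6>0$
such that, whenever $cn^r\le N$,
\begin{equation}\label{wild}
\M(N)\ge C_6\frac{\e^{\Sigma(n)}}{N}-\bigo(1),\qquad
\Sigma(n)=\sum_{\mm}\log|S/\mm|,
\end{equation}
where $\mm$ runs over the maximal ideals of $S$ for which $|S/\mm|-1$
divides $n$. We make $\Sigma(n)$ large by the methods used to produce
large common divisors of $a^n-1$ and $b^n-1$ (see~\cite{BCZ,Sil}).

If $S$ has characteristic $p$, then by Noether normalization it is
generated by $b$ elements, say, as a module over a subring
$\mathbb F_p[t]$. Above each irreducible polynomial of degree dividing
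$j$ lies a maximal ideal whose residue field has degree dividing $b!j$
over $\mathbb F_p$. So $\Sigma(p^{b!j}-1)\ge p^j\log p$. Taking $j$ as
large as~\eqref{wild} allows, we see that $\log\M(N)$ exceeds a
positive power of $N$.

If $S$ has characteristic zero, then it is a finitely generated subring
of a number field. The primes that split completely in this field have
positive density, and all but finitely many of them are the sizes of
residue fields of $S$. We use an argument of Erd\H os~\cite{Erd}. By
the upper bound sieve~\cite[Th.~3.12]{HR}, for $a\le\sqrt x$ the number
of primes $p\le x$ with $(p-1)/a$ prime is
$\ll x/(\varphi(a)\log^2x)$. Summing over $a\le x^\eta$, for fixed
$\eta\in(0,\frac12)$ and large $x$, shows that $p-1$ has a prime factor
greater than $x^{1-\eta}$ for only $\ll\eta x/\log x$ primes $p\le x$,
with an absolute implied constant. So if $\eta$ is small enough, there
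are $\gg x/\log x$ split primes $p\in(x/2,x]$ for which $p-1$ divides
\[
n=\prod_{\ell\le x^{1-\eta},\ \ell\text{ prime}}
\ell^{\lfloor\log x/\log\ell\rfloor}.
\]
Then $\Sigma(n)\gg x$ and $\log n\ll x^{1-\eta}$. Taking $x^{1-\eta}$
to be a small multiple of $\log N$ in~\eqref{wild} gives
$\log\M(N)\gg(\log N)^{1/(1-\eta)}$, which proves (3). The statement
about $d=2$ holds because $k=d$ exactly when $g=h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
The entropy is $\m_f(\Sc^d)$. It vanishes only if $f$ is a unit times a
product of cyclotomic polynomials evaluated at monomials
(see~\cite[Sec.~19]{Sch}), so $g\ge h>0$.

For any $\Lambda$ of positive corank, $f$ is not a zero divisor in $A$,
nor in $\Z[G/L]$ for any $L\in\LL(\Lambda)$. As $A$ is free over
$\Z[L]$, it follows that $H_i(L,A/(f))=0$ for $i\ge1$. So $\E=1$, there
are no defects by~\eqref{Elower}, and we may take for $P$ the
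restriction of $f$ to $\widehat G=\Lambda^\perp$. By
Lemma~\ref{lemlimsup}, $\m_f(\Lambda^\perp)\le g$, with equality
exactly when $\Lambda$ is critical.

The action is expansive if and only if $f$ has no zeros on
$\Sc^d$~\cite[Sec.~6]{Sch}. So Lemma~\ref{lemsum} and~\eqref{rankone}
give $\kappa_\Lambda=1$ in the stated cases. If $d\ge2$ and $g=h$, then
the maximum is attained at $\Sc^d$, so $k=d$, $\kappa=1$, and
Theorem~\ref{rigid} applies to $f$.
\end{proof}

\section{Polynomials vanishing on the torus}\label{seczeros}

The hypothesis of Theorem~\ref{rigid} says that certain sums of Fourier
coefficients of $\log|P|$ all have the same sign. M\"obius inversion
turns this into a bound for the behaviour of $P$ at any point in terms
of its behaviour at torsion points, where it does not vanish. The main
work is in making the bound converge.

Write $z=(x,y)$, with $x\in(\C^\times)^{r-1}$. Call a Laurent
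polynomial \emph{normalized} if it is a monic polynomial in $y$ over
$\C[x^{\pm1}]$ with non-zero constant term. The factors of a normalized
polynomial may be taken to be normalized. If $P$ is normalized, with
roots $\rho_1(x),\dots,\rho_\nu(x)$ in $y$, let $\lambda_i$ be $\rho_i$
if $|\rho_i|\le1$ and $1/\overline{\rho_i}$ otherwise. For $j,m\ge1$
define continuous functions on $\Sc^{r-1}$ by
\[
U_m(x)=\sum_{i=1}^\nu\lambda_i(x)^m,\qquad
U_{j,m}(x)=\frac1{j^{r-1}}\sum_{\xi^j=x}U_{jm}(\xi).
\]
For $v=(n,m)\in\Z^{r-1}\times\mathbb N$ put
$\widehat U(v)=\int U_m(x)x^n\dee x$, so that
\begin{equation}\label{coeff}
\widehat U(jv)=\int U_{j,m}(x)x^n\dee x .
\end{equation}

\begin{lemma}\label{decay}
Let $P$ be normalized, with no factor $z^v-\alpha$ for which $v\ne0$
and $|\alpha|=1$. Then there are $C_7>0$ and $\delta\in(0,1)$ such that
$|U_{j,m}(x)|\le C_7(m/j)^\delta$ for all $j$, $m$ and $x$.
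\end{lemma}

\begin{proof}
We may assume that $m\le j$ and, since $U_m$ is additive over factors,
that $P$ is irreducible. If $P$ is a unit times some $z^v-\alpha$, then
$|\alpha|\neq1$, so the $|\lambda_i|$ equal a constant less than $1$
and the claim is clear.

Otherwise, write a local branch of $P=0$ as $x=\e^{2\pi\mathrm it}$,
$y=\e^{2\pi\mathrm i\phi(t)}$. If $\phi$ were affine, then by linear
independence of exponentials two monomials of $P$ would have constant
ratio on the branch. Then $P$ would divide an irreducible binomial
$z^v-\alpha$, which has been excluded. So after a change of basis in
$\Z^{r-1}$, which does not affect the claim, we may assume that
$\phi''=\partial^2\phi/\partial t_1^2$ is not identically zero.
Implicit differentiation gives $\phi''=H/(yP_y)^3$ on every branch, for
some $H\in\C[x^{\pm1},y]$ that is not divisible by $P$. Hence
\[
\Delta_1(x)=\prod_{i}\bigl(H\cdot(yP_y)^3\bigr)(x,\rho_i(x))
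\]
is a non-zero Laurent polynomial. On $\Sc^{r-1}$, the coefficients of
\[
\prod_{i,l}\bigl(Y-\rho_i(x)\overline{\rho_l(x)}+1\bigr)
\]
are also Laurent polynomials in $x$. Let $\Delta_2$ be the coefficient
of the lowest power of $Y$ that does not vanish identically. Where
$\Delta_2\ne0$, it equals, up to sign, the product of the non-zero
numbers among the $\rho_i\overline{\rho_l}-1$. Put
$\Delta=\Delta_1\Delta_2$ and $\eta=(m/j)^{1/4}$. All the factors in
these products are bounded on $\Sc^{r-1}$. So wherever
$|\Delta|\ge\eta$, the roots are simple and non-zero, and each root
satisfies
\begin{equation}\label{good}
\eta\ll|\phi''|\ll\eta^{-1},\qquad\text{and either }|\rho_i|=1
\text{ or }1-|\lambda_i|\gg\eta .
\end{equation}

There is some $\sigma>0$ for which the set $\{|\Delta|<s\}$ has measure
$\bigo(s^\sigma)$. This standard fact follows by induction on the
number of variables: at such a point, either the leading coefficient in
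one variable is smaller than $\sqrt s$, or that variable is within a
fixed power of $s$ of a root. Now $U_{j,m}(x)$ is the mean of $U_{jm}$
over a grid of mesh $1/j\le\eta$, and $\Delta$ is Lipschitz. So the
proportion of grid points with $|\Delta|<\eta$ is $\bigo(\eta^\sigma)$.

Divide the grid into lines parallel to the $t_1$-axis. On each line
$|\Delta|^2$ is a trigonometric polynomial of bounded degree, so the
set $\{|\Delta|\ge\eta\}$ is a union of boundedly many intervals in
$0\le t_1<1$. Along such an interval each root is analytic, and by
continuity stays in one of the two alternatives of~\eqref{good}. A root
off the unit circle contributes $\bigo(j\e^{-C_8\eta j})=\bigo(1)$ to
the sum of $U_{jm}$ over the grid points of the interval, for some
$C_8>0$. A root on the circle contributes
$\sum_a\e^{2\pi\mathrm i\Psi(a)}$, where $a$ runs over at most $j$
consecutive integers and
\[
\Psi(a)=jm\,\phi(t_1+a/j,t_2,\dots,t_{r-1})
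\]
is real. Van der Corput's estimate~\cite[Th.~2.2]{GK} bounds such a sum
by $\bigo(Qj\Omega^{1/2}+\Omega^{-1/2})$ if
$\Omega\le|\Psi''|\le Q\Omega$. By~\eqref{good} we may take
$\Omega\asymp\eta m/j$ and $Q\asymp\eta^{-2}$, which gives
$\bigo(\eta^{-3/2}\sqrt{mj})=\bigo(j\eta^{1/2})$. Altogether
$|U_{j,m}(x)|\ll\eta^\sigma+\eta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Closed subgroups of $\Sc^r$ are stable under complex conjugation, so we
may replace $P(z)$ by $P(z)\overline{P(\overline z)}$ and assume that
$P$ has real coefficients. Choose a basis of $\Z^r$ in which the last
coordinate is injective on the support of $P$. After division by a real
multiple of a monomial, $P$ is normalized.

For $v=(n,m)$ with $m\ge1$, put
$\beta_P(v)=m\bigl(\m_P(\Sc^r)-\m_P(v^\perp)\bigr)$. This is finite,
because every component of $v^\perp$ contains a torsion point. As is
usual for such differences (see~\cite{Con}), we apply Jensen's formula
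in $y$. For $|y|=1$ we have
$|y-\rho_i|=\max\{1,|\rho_i|\}\,|1-\lambda_i\overline y|$. Multiplying
over the $m$ solutions $y$ of $x^ny^m=1$ gives
\[
\beta_P(v)=-\int\sum_i\log|1-\lambda_i(x)^mx^n|\dee x .
\]
Since $|1-w|\le2|1-sw|\le4$ for $|w|\le1$ and $0<s<1$, dominated
convergence shows that $\beta_P(v)$ is the limit as $s\to1$ of
$\real\sum_{j\ge1}s^j\widehat U(jv)/j$. If Lemma~\ref{decay} applies to
$P$, then $|\widehat U(jv)|\le C_7(m/j)^\delta$ by~\eqref{coeff}, and
therefore
\begin{equation}\label{beta}
\beta_P(v)=\real\sum_{j\ge1}\frac{\widehat U(jv)}{j},\qquad
\beta_P(av)\ll(m/a)^{\delta}\quad\text{for }a\ge1.
\end{equation}
The same holds for any normalized factor of $P$ to which the lemma
applies.

We first show that the lemma does apply to $P$. Up to a unit,
$P=P_0\prod_i(z^{v_i}-\alpha_i)$, where $P_0$ satisfies the hypothesis
of the lemma, each $v_i$ is primitive with positive last coordinate
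$m_i$, and each $\alpha_i\in\Sc$ has infinite order. Suppose that the
product is not empty, and let $I=\{i\mid v_i=v_1\}$. For $i\notin I$
the character $z^{v_i}$ maps $(av_1)^\perp$ onto $\Sc$, so that factor
contributes nothing to $\beta_P(av_1)$. Thus
\begin{equation}\label{binomial}
0\le\beta_P(av_1)=\bigo(a^{-\delta})
-m_1\sum_{i\in I}\log|1-\alpha_i^a|.
\end{equation}
Consider the function $\sum_{i\in I}\log|1-w_i|$ on the closed subgroup
of $\Sc^I$ generated by $(\alpha_i)_{i\in I}$. Its integral is zero,
since each coordinate maps this group onto $\Sc$. It is continuous with
values in $[-\infty,\infty)$, and equals $-\infty$ at the identity. So
it exceeds a positive constant on a non-empty open set. This set
contains $(\alpha_i^a)_{i\in I}$ for infinitely many $a\ge1$, which
contradicts~\eqref{binomial}.

So~\eqref{beta} holds for $P$. As $P$ is real, we have
$U_m(\overline x)=\overline{U_m(x)}$, and the numbers $\widehat U(v)$
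and $U_{j,m}(\mathbf1)$ are real. Let $\mu$ be the M\"obius function
and $\tau$ the divisor function. Inverting~\eqref{beta}, and using the
hypothesis $\beta_P\ge0$, we obtain
\[
|\widehat U(v)|=\Bigl|\sum_{a\ge1}\frac{\mu(a)}a\beta_P(av)\Bigr|
\le\sum_{a\ge1}\frac{\beta_P(av)}a
=\sum_{j\ge1}\frac{\tau(j)}j\widehat U(jv),
\]
all the series being absolutely convergent. Fix $m$, multiply by the
$n$th Fourier coefficient of a Fej\'er kernel $\mathcal F$ on
$\Sc^{r-1}$, which is non-negative, and sum over $n$.
By~\eqref{coeff},
\[
|\mathcal F*U_m(x)|\le\sum_{j\ge1}\frac{\tau(j)}j\,
\mathcal F*U_{j,m}(\mathbf 1)
\]
for every $x$. Lemma~\ref{decay} lets us pass to the limit in
$\mathcal F$, so the same inequality holds with $\mathcal F$ omitted.
For $0<s<1$ it follows that
\begin{equation}\label{key}
(1-s)\sum_{m\ge1}s^m|U_m(x)|\le\sum_{j\ge1}\frac{\tau(j)}jW_j(s),
\end{equation}
where
\[
W_j(s)=(1-s)\sum_{m\ge1}s^mU_{j,m}(\mathbf1)
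=\frac{1-s}{j^{r-1}}\sum_{\xi^j=\mathbf1}\sum_{i=1}^{\nu}
\real\frac{s\lambda_i(\xi)^j}{1-s\lambda_i(\xi)^j}.
\]
None of the numbers $\lambda_i(\xi)^j$ is $1$, because $P$ vanishes at
no torsion point. So $W_j(s)\to0$ as $s\to1$, for each $j$.

We claim that $|W_j(s)|\ll j^{-\delta/2}$ uniformly in $s$.
Lemma~\ref{decay} gives $|W_j(s)|\ll(j(1-s))^{-\delta}$, which is
enough for $0\le s\le s_0=1-j^{-1/2}$. For $|w|\le1$, the function
$\real\frac{1+sw}{1-sw}$ is positive and harmonic in the disc $|s|<1$.
By Harnack's inequality, its product with $\frac{1-s}{1+s}$ is
non-increasing on $[0,1)$. Summing over $w=\lambda_i(\xi)^j$ shows that
\[
\frac{\nu(1-s)+2W_j(s)}{1+s}
\]
is non-negative and non-increasing. It is $\bigo(j^{-\delta/2})$ at
$s_0$, and the claim follows for $s>s_0$.

By dominated convergence, the right-hand side of~\eqref{key} tends to
$0$ as $s\to1$. But if $(x,y)\in\Sc^r$ were a zero of $P$, then
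$(1-s)\sum_ms^mU_m(x)\overline y^{\,m}$ would tend to the multiplicity
of $y$ as a root of $P(x,\cdot)$. The left-hand side of~\eqref{key}
would then have lower limit at least $1$, a contradiction.
\end{proof}

\section{Examples}

Every case of Theorem~\ref{main} occurs, as does every value of $k$.
When $d=2$ we write $x,y$ for $u_1,u_2$.

\begin{example}
Let $1\le k\le d$ and $f=2(2+u_1)\cdots(2+u_{d-k})$. The function $|f|$
attains its maximum on $\Sc^d$ exactly on the subgroup
$\{\mathbf1\}\times\Sc^k$, so this is the only maximizing subgroup of
dimension at least $k$. Hence $\M(N)\sim\log N$ if $k=1$, and
$\M(N)\sim Z_kN^{k-1}$ otherwise. Here $g>h$ whenever $k<d$, so for
$d\ge3$ this inequality no longer forces logarithmic growth.
\end{example}

\begin{example}
Three non-constant polynomials are considered in~\cite{MW2}, where
their maximizing subgroups are identified. Corollary~\ref{poly} gives
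\[
\M(N)=\begin{cases}
\log N+C_9+\bigo(1/N)&\text{for }f=2+xy^2,\\
2\log N+C_{10}+\bigo(1/N)&\text{for }f=3+x+y,\\
\zeta(2)N+\bigo(N^\eps)&\text{for }f=x-2.
\end{cases}
\]
In the first case $w=1$ in~\eqref{theta}, so $\pi(N)\sim3^{N+1}/(2N)$.

Two statements in the arXiv version of~\cite{MW2} should be adjusted
accordingly. The bounds $\pi(N)\asymp\e^{gN}$ in its main theorem need
a factor $1/N$. Also, the coefficient of $\log N$ for $2+xy^2$ is given
there as $\frac12$; in fact there is a subgroup of index $n$ containing
$(1,2)$, and fixing $3^n$ points, for odd as well as even $n$.
\end{example}

\begin{example}
Let $f=(2+x)^3(2y^2-y+2)$. The roots $\rho,\overline\rho$ of the
quadratic factor lie on $\Sc$ and are not roots of unity, so the action
is not expansive but Corollary~\ref{poly} applies. If $y$ has finite
image on an infinite closed subgroup $K$, then $x$ has infinite image
and $\m_f(K)\le\log40$. Otherwise $\m_f(K)\le\log54$, with equality
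only for $K=\{1\}\times\Sc$. In~\eqref{rankone} we have
$T(l)=|1-\rho^l|^2$, so
\[
\M(N)=2\log N+C_{11}+\bigo(1/N),
\]
although there is only one dominant subgroup.
\end{example}

\begin{example}
Take the product of a full $\Z^2$-shift with the group $\Z/3\Z$, on
which $x$ acts as $-1$ and $y$ acts trivially. Then $\E(L)=3$ if
$L\le2\Z\times\Z$, and $\E(L)=1$ otherwise. The proof of
Lemma~\ref{lemsum} gives $\kappa=\frac14\cdot3+\frac34=\frac32$. So
$\kappa$ need not be an integer in case~(2).
\end{example}

\begin{example}\label{exwild}
Let $M=R/(2)\oplus R/(2,1+x+y)$, which gives the product of a full
shift with Ledrappier's example. This action is expansive, and
$\F(L)=2^{[L]}\E(L)$, where $\E(L)$ counts the periodic points of the
second factor. For $(a,b)\neq0$, the rational function
$x^a(1+x)^b-1$ over $\mathbb F_2$ is non-zero and has degree at most
$|a|+|b|$. So $\log\E(L)\ll\girth(L)\ll\sqrt{[L]}$, as in~\cite{MW3},
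and $g=h=\log2$. If $n=2^j-1$, then $x^n-1$ and $(1+x)^n-1$ have $n-1$
common roots, so $\E(n\Z^2)=2^{n-1}$. By~\eqref{orbits},
\[
\log\M(N)\asymp\sqrt N .
\]

If the second summand is replaced by $R/(x-2,y-3)$, then in the same
way we obtain an expansive action with $g=\log2$ that is not tame, and
now
\[
\E(n\Z^2)=\gcd(2^n-1,3^n-1).
\]
Any upper bound for $\M(N)$ therefore bounds this greatest common
divisor. Bugeaud, Corvaja and Zannier~\cite{BCZ} showed that it is
$\bigo(\e^{\eps n})$, but as far as we know its maximal order has not
been determined. We do not have an asymptotic formula for $\M(N)$ in
this example.
\end{example}

\end{document}
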